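\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{parts}{\begin{compactenum}[\itshape i)]}{\end{compactenum}}
\numberwithin{equation}{section}

\newcommand{\Rl}{\mathbb R}
\newcommand{\Cl}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\K}{\mathcal K}
\newcommand{\Hil}{\mathcal H}
\newcommand{\Om}{\Omega}
\newcommand{\te}{\theta}
\newcommand{\bte}{\boldsymbol\theta}
\newcommand{\ot}{\otimes}
\newcommand{\vot}{\mathbin{\overline\otimes}}
\newcommand{\zd}{z^{\dagger}}
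\newcommand{\yd}{y^{\dagger}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\dom}{\mathrm{dom}\,}

\title{Quantum field theories with non-hyperfinite local algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The local algebras of a quantum field theory are commonly expected to be hyperfinite. We show that this does not follow from the Haag-Kastler axioms, even together with Haag duality, a mass gap, finitely many particle species and asymptotic completeness. The counterexamples live on two-dimensional Minkowski space and come from a two-particle S-matrix with values in the Temperley-Lieb algebra. Above a minimal size, their double cone algebras are full factors of type III$_1$ with cyclic vacuum. They also admit normal states in which complementary wedges are almost uncorrelated, and their vacuum violates the CHSH inequality maximally for no pair of spacelike double cones, tangent ones included. A tensor product of these models has non-hyperfinite algebras in double cones of every size.
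\end{abstract}

\section{Introduction}

A central message of algebraic quantum field theory is that the von Neumann algebra of a bounded region does not depend on the model. A non-trivial scaling limit makes it type III$_1$ \cite{Fr}, bounds on the phase space make it hyperfinite \cite{BDF}, and there is only one hyperfinite factor of type III$_1$ \cite{Co76,Ha}; see \cite{Yn} for a review. Hyperfiniteness has consequences for correlations. If $\R$ is a hyperfinite factor, then $\R$ and its commutant generate their minimal tensor product as a $C^*$-algebra \cite{EL}. A related universal feature was found by Summers and Werner. Bell's inequality is maximally violated in every normal state across complementary wedges in four dimensions, and the same holds for tangent double cones in free, locally Fock and dilation invariant theories \cite{SW87,SW88,Su}.

The proofs of hyperfiniteness rest on the split property, which is an additional assumption. It is therefore a basic question whether locality, covariance and positivity of the energy already force the local algebras to be hyperfinite. We ask this for Haag dual nets, so that the algebras cannot be altered by selecting subalgebras by hand. The standard examples violating the split property, such as generalized free fields and infinite tensor products, still have hyperfinite algebras, and to our knowledge no counterexample has been known.

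Non-hyperfinite algebras are available if one asks for localization in wedges only. Longo, Tanimoto and Ueda took free products of wedge algebras \cite{LTU}. They proved that infinitely many identical factors leave no local observables, and left the case of finitely many factors open. Another source are the twisted Araki-Woods algebras \cite{CL}, for which non-injectivity has been shown by Hiai, Nou and Yang \cite{Hi,No,Ya}. Their estimates need a twist of norm less than one. On the other hand, the constructions which do produce local observables \cite{L08,AL} start from a unitary twist, the two-particle S-matrix. The problem is to have both properties in one model.

In this paper we solve this problem with a model that resembles the deformations of Lechner \cite{L12}. There the product of a tensor algebra is replaced by $\rho^{-1}(\rho(f)\ot\rho(g))$, where $\rho$ multiplies in momentum space by functions built from a single two-point function. One-sided analyticity of that function yields localization in wedges. We use a two-particle S-matrix with values in the Temperley-Lieb algebra on $\Cl^N\ot\Cl^N$, with $N\geq16$. The resulting twist is unitary, but it obeys an exclusion principle which ignores the $N$ internal labels. Because of this, the creation operators satisfy almost the same norm bounds as free ones.

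Our main result, Theorem \ref{thm:main}, says that the algebras of all sufficiently large double cones in this model are full factors, and hence not hyperfinite. The net is Haag dual and asymptotically complete. Theorem \ref{thm:bell} shows that the Bell correlation invariant of Summers and Werner takes its smallest possible value, for wedges and for tangent double cones. We use the Haag-Kastler axioms in the form of \cite{LTU}, where the vacuum is required to be cyclic for sufficiently large regions. Our models do have a minimal size, and we do not decide the question for nets in which the vacuum is cyclic for \emph{every} double cone.

Several ingredients are due to others. Solutions of the Yang-Baxter equation of the form we use go back to Horta\c csu, Schroer and Thun \cite{HST}. They reappeared in the S-matrix bootstrap, where no corresponding model was known \cite{CV}. The wedge-local theory for matrix-valued twists was developed by Lechner and Sch\"utzenhofer \cite{LS} and by Alazzawi and Lechner \cite{AL}. Comparing a vacuum expectation value of order $N$ with norms of order $\sqrt N$ is the method of \cite{Hi,No,Sn}, and the passage from split inclusions to local observables is that of \cite{BL,L08}.

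Section \ref{sec:def} introduces the deformation. In Section \ref{sec:gap} we bound the field operators and derive a spectral gap. Local observables and scattering states are constructed in Section \ref{sec:local}. The main theorems are proved in Section \ref{sec:structure}, and Section \ref{sec:concl} lists what remains open.

\section{A deformation with values in the Temperley-Lieb algebra}\label{sec:def}

Let $W_R=\{x\in\Rl^2:x^1>|x^0|\}$ and $W_L=-W_R$. A double cone is a set $(W_R+x)\cap(W_L+x')$ with $x'-x\in W_R$, and its \emph{width} is the spacelike distance of $x$ and $x'$. Each double cone of width $s$ is a Poincar\'e transform of the double cone $O_s$ with base $\{0\}\times(0,s)$.

\begin{definition}\label{def:net}
A Haag-Kastler net is an isotonous and local assignment $O\mapsto\A(O)$ of von Neumann algebras to double cones. It is required to be covariant under a positive energy representation $U$ of the Poincar\'e group with a unique vacuum vector $\Om$, which is cyclic for $\A(O)$ if $O$ is sufficiently large. The net is Haag dual if $\A(O)'$ is generated by the algebras of the double cones spacelike to $O$.
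\end{definition}

We fix a mass $m>0$ and an integer $N\geq16$, and define $q\in(0,\frac1{15})$ and $\nu>0$ by $N=q+q^{-1}$ and $q=e^{-\pi\nu}$. Let $e_1,\dots,e_N$ be the standard basis of $\Cl^N$, $c:=\sum_\alpha e_\alpha\ot e_\alpha$, and $E:=|c\rangle\langle c|$. For an operator on $\Cl^N\ot\Cl^N$, an index $j$ indicates that it acts on the tensor factors $j$ and $j+1$. The Temperley-Lieb relations $E^2=NE$ and $E_jE_{j\pm1}E_j=E_j$ hold.

\begin{definition}
With $w:=e^{2i\nu\te}$ and $h(x):=\prod_{j\geq0}(1-q^{4j+4}x)/(1-q^{4j+2}x)$, put
\begin{equation}\label{eq:T}
T(\te):=a(\te)\,1+b(\te)\,E,\qquad
a(\te):=-e^{i\nu\te}\,\frac{h(w)}{h(1/w)},\qquad
b(\te):=a(\te)\,\frac{q(1-w)}{w-q^2}.
\end{equation}
\end{definition}

The scalar factor is familiar from the massive XXZ chain \cite{JM}. For a function $\sum_jc_je^{ij\nu\te}$ we write $\|\cdot\|_W:=\sum_j|c_j|$. This norm is submultiplicative and dominates the supremum over $\Rl$.

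\begin{lemma}\label{lem:T}
\begin{parts}
\item $T$ is analytic for $-\pi<\im\te<2\pi$ and bounded on closed substrips, and it is crossing symmetric, $a(i\pi-\te)=b(\te)$.
\item For real $\te,\te'$, one has $T(\te)^*=T(-\te)=T(\te)^{-1}$ and
\[T_1(\te)T_2(\te+\te')T_1(\te')=T_2(\te')T_1(\te+\te')T_2(\te).\]
\item $N\|b\|_W\leq2.04$ and $\|a+b/N+e^{i\nu\te}\|_W\leq1/50$.
\end{parts}
\end{lemma}
\begin{proof}
\emph{i)} We have $h(x)h(q^2x)=(1-q^2x)^{-1}$. The substitution $\te\mapsto i\pi-\te$ sends $w$ to $q^2/w$ and $e^{i\nu\te}$ to $qe^{-i\nu\te}$, so
\[
a(i\pi-\te)=-qe^{-i\nu\te}\,\frac{h(q^2/w)}{h(w/q^2)}
=-qe^{-i\nu\te}\,\frac{(1-w)\,h(w)}{(1-q^2/w)\,h(1/w)}=b(\te).
\]
The function $h(w)/h(1/w)$ is analytic for $q^4<|w|<q^{-2}$, which is the stated strip. This strip is invariant under $\te\mapsto i\pi-\te$, so $b$ is analytic there as well. Boundedness follows from periodicity in the real direction.

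\emph{ii)} With $u=-i\nu\te$, the quotient $b/a$ equals $x(u):=\sinh u/\sinh(\pi\nu-u)$. Since $N=2\cosh\pi\nu$, the addition theorems give
\[
x(u)+x(v)+Nx(u)x(v)=x(u+v)\,\big(1-x(u)x(v)\big).
\]
By the Temperley-Lieb relations, this is the Yang-Baxter equation for $1+x(u)E$. For $v=-u$ it says that $1+x(u)E$ and $1+x(-u)E$ are inverse to each other. Finally, $a(\te)a(-\te)=1$, and $a$ and $b$ have real Fourier coefficients.

\emph{iii)} Expanding the products and using $q^2\leq1/225$, we find
\[
\|a+e^{i\nu\te}\|_W\leq\prod_{l\geq1}\frac{1+q^{2l}}{1-q^{2l}}-1\leq\exp\Big(\frac{2q^2}{(1-q^2)^2}\Big)-1\leq0.01 .
\]
Hence $N\|b\|_W\leq1.01\cdot2(1+q^2)/(1-q^2)\leq2.04$, and $\|b/N\|_W\leq2.04/256<0.01$.
\end{proof}

By part \emph{ii)}, the operators
\[
(D_j\Psi)(\bte):=T_j(\te_{j+1}-\te_j)\,\Psi(\te_1,\dots,\te_{j+1},\te_j,\dots,\te_n)
\]
generate a unitary representation $D$ of the symmetric group on $L^2(\Rl^n,(\Cl^N)^{\ot n})$. It has the form $(D(\pi)\Psi)(\bte)=T^\pi(\bte)\Psi(\te_{\pi(1)},\dots,\te_{\pi(n)})$ with unitary matrices $T^\pi(\bte)$. Let $P_n:=\frac1{n!}\sum_\pi D(\pi)$, let $\Hil_n$ be the range of this projection, and put $\Hil:=\bigoplus_{n\geq0}\Hil_n$ with $\Hil_0=\Cl\Om$.

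This can be rewritten as a multiplicative deformation similar to those of \cite{L12}. Define $\rho_n(\bte):=T^\pi(\bte)$, where $\pi$ puts the rapidities in increasing order. Then $P_n=\rho_n\,\Sym_n\,\rho_n^{-1}$, where $\Sym_n$ symmetrizes the rapidities and does not act on the labels. So $\rho^{-1}$ turns the product $P(\Psi\ot\Phi)$ on $\Hil$ into the symmetrization of $\rho^{-1}(\rho(F)\ot\rho(G))$. The differences from \cite{L12} are that $\rho_n$ is matrix-valued and only piecewise smooth.

The fields are built from left and right multiplication in this product. For $f\in L^2(\Rl)$ and $\Psi\in\Hil_n$, let
\[
\zd_\alpha(f)\Psi:=\sqrt{n+1}\,P_{n+1}(fe_\alpha\ot\Psi),\qquad
\yd_\alpha(f)\Psi:=\sqrt{n+1}\,P_{n+1}(\Psi\ot fe_\alpha),
\]
with adjoints $z_\alpha(f)$ and $y_\alpha(f)$, and put
\[
\phi_\alpha(f):=\zd_\alpha(f)+z_\alpha(f),\qquad\phi'_\alpha(f):=\yd_\alpha(f)+y_\alpha(f).
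\]
For our $T$, the mixed Zamolodchikov-Faddeev relation \cite[Sect.~2.2]{AL} reads
\begin{equation}\label{eq:ZF}
z_\alpha(\te)\zd_\beta(\te')=\delta_{\alpha\beta}\,\delta(\te-\te')
+\delta_{\alpha\beta}\,a(\te'-\te)\sum_\gamma\zd_\gamma(\te')z_\gamma(\te)
+b(\te'-\te)\,\zd_\alpha(\te')z_\beta(\te).
\end{equation}

A translation $U(x)$ multiplies by $\prod_je^{ip(\te_j)\cdot x}$, where $p(\te)=m(\cosh\te,\sinh\te)$, and boosts shift all rapidities. We write $H$ for the Hamiltonian, and abbreviate $U(s):=U((0,s))$, which multiplies by $\prod_je^{-ims\sinh\te_j}$. The antiunitary $J$ conjugates a wave function and reverses the order of its rapidities and labels, so that $J\zd_\alpha(f)J=\yd_\alpha(\bar f)$.

Let $k_j:=-i\partial/\partial\te_j$. Thus $e^{\lambda k_j}$ is the analytic continuation $\te_j\mapsto\te_j-i\lambda$. The real wave functions localized in $W_R$ and $W_L$ form the closed real subspaces
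\[
\K_R:=\{g\in L^2(\Rl):e^{\pi k}g=\bar g\},\qquad\K_L:=\{f\in L^2(\Rl):e^{-\pi k}f=\bar f\}.
\]
By Lemma \ref{lem:T} and its form \eqref{eq:T}, $T$ is an S-matrix in the sense of \cite[Sect.~2.2]{AL}, with trivial charge conjugation. We can therefore use the following known result. As in \cite{L12}, its locality statement comes from shifting a contour through the strip in which $T$ is analytic.

\begin{theorem}[{\cite{LS}, \cite[Sect.~2]{AL}}]\label{thm:wedge}
The fields are essentially self-adjoint on the vectors of finite particle number. Let $\M$ be the von Neumann algebra generated by the $\phi'_\alpha(g)$, $g\in\K_R$.
\begin{parts}
\item $\Om$ is cyclic and separating for $\M$, and $U(x)\M U(x)^*\subset\M$ for $x\in\overline{W_R}$.
\item The modular conjugation of $(\M,\Om)$ is $J$, and the modular group consists of the boosts, with $\Delta=e^{2\pi(k_1+\dots+k_n)}$ on $\Hil_n$.
\item $\M'$ is generated by the $\phi_\alpha(f)$, $f\in\K_L$.
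\end{parts}
\end{theorem}

In these references the fields are smeared with test functions supported in the wedges. Their wave functions are dense in $\K_R$ and $\K_L$, so the algebras are the same. Since $\Om$ spans the boost invariant vectors, the vacuum has trivial centralizer, and $\M$ is a factor of type III$_1$ \cite{Lo}. We put
\[
\A(W_R+x):=U(x)\M U(x)^*,\qquad\A(W_L+x):=U(x)\M'U(x)^*,
\]
and assign to a double cone the intersection of the algebras of its two wedges. This net is isotonous, local and covariant. With $\M(s):=U(s)\M U(s)^*$, we have $\A(O_s)=\M\cap\M(s)'$.

\section{Bounds on the fields and a spectral gap}\label{sec:gap}

For $N$ species of free fermions, the number of particles in a given mode $f$ can be as large as $N$. In the present model it is hardly larger than one. Throughout, $r:=50/49$.

\begin{proposition}\label{prop:bounds}
For all $f\in L^2(\Rl)$,
\begin{equation}\label{eq:bounds}
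\sum_\alpha\zd_\alpha(f)z_\alpha(f)\leq r\|f\|^2,\qquad
\sum_\alpha z_\alpha(f)\zd_\alpha(f)\leq Nr\|f\|^2 .
\end{equation}
The same bounds hold for $y$ and $\yd$. In particular, the fields are bounded.
\end{proposition}
\begin{proof}
Let $Q(f):=\sum_\alpha\zd_\alpha(f)z_\alpha(f)\geq0$, and let $r_n$ be the supremum of $\|Q(f)|_{\Hil_n}\|$ over all unit vectors $f$. It is finite, since $r_n\leq n$. By Lemma \ref{lem:T} \emph{iii)},
\[
a(\te)+b(\te)/N=-e^{i\nu\te}+\sum_jc_je^{ij\nu\te},\qquad\sum_j|c_j|\leq\tfrac1{50}.
\]
Let $\|f\|=1$ and $f_j:=e^{ij\nu\te}f$. We sum \eqref{eq:ZF} over $\alpha=\beta$ and integrate against $\overline{f(\te)}f(\te')$. On $\Hil_n$, this gives
\begin{equation}\label{eq:pauli}
0\leq\frac1N\sum_\alpha z_\alpha(f)\zd_\alpha(f)=1-Q(f_1)+\sum_jc_jQ(f_j)\leq1+\frac{r_n}{50}-Q(f_1).
\end{equation}
As $f_1$ runs through all unit vectors, $r_n\leq1+r_n/50$, that is, $r_n\leq r$. The second bound follows from \eqref{eq:pauli} because $1+r/50=r$. Conjugation with $J$ gives the bounds for $y$.
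\end{proof}

The next lemma shows that the vacuum is the only vector on which the summed commutator of left and right operators is of order $N$.

\begin{lemma}\label{lem:comm}
Let $\|f\|=\|g\|=1$ and $C:=\sum_\alpha[z_\alpha(f),\yd_\alpha(g)]$. Then $C$ preserves each $\Hil_n$, one has $C\Om=N\langle f,g\rangle\Om$, and $\|C|_{\Hil_n}\|\leq3.04$ for $n\geq1$.
\end{lemma}
\begin{proof}
The case $n=0$ is clear. For $\Psi\in\Hil_n$, $n\geq1$, we have
\[
z_\alpha(f)\yd_\alpha(g)\Psi=\sum_{j=1}^{n+1}(\langle fe_\alpha|\ot1)\,D_jD_{j+1}\cdots D_n\,(\Psi\ot ge_\alpha).
\]
The terms with $j\geq2$ add up to $\yd_\alpha(g)z_\alpha(f)\Psi$. The term $j=1$ shows that $C$ acts by multiplication with the matrix $\int d\te\,\overline{f(\te)}g(\te)\,t(\te,\bte)$, where
\[
t(\te,\bte)\psi:=\sum_\alpha(\langle e_\alpha|\ot1)\,T_1(\te_1-\te)\,T_2(\te_2-\te)\cdots T_n(\te_n-\te)\,(\psi\ot e_\alpha),\qquad\psi\in(\Cl^N)^{\ot n}.
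\]
Write $T_1=a+bE_1$ and $T_2\cdots T_n=1\ot V$, where $V$ is unitary on the last $n$ factors. Decompose $\psi=\sum_\alpha e_\alpha\ot\psi_\alpha$. Then
\[
t\psi=a\,V\sum_\alpha\psi_\alpha\ot e_\alpha+b\sum_\alpha e_\alpha\ot(\langle c|\ot1)(1\ot V)(\psi\ot e_\alpha).
\]
The first term has norm $\|\psi\|$. The second is a sum of $N$ orthogonal vectors, each of norm at most $|b|\sqrt N\|\psi\|$. Hence $\|t\|\leq1+N|b|\leq3.04$, and $\int|fg|\leq1$ finishes the proof.
\end{proof}

We now fix the unit vector $f_*(\te):=\kappa\exp(-(\te-\frac{i\pi}2)^2/50)$ in $\K_L$, with $\kappa>0$. For $d\geq0$, let $g_d:=e^{-imd\sinh\te}\,\overline{f_*}$. Then $\phi_\alpha(f_*)\in\M'$ and $\phi'_\alpha(g_d)\in\M(d)$, so
\[
X_d:=\sum_{\alpha=1}^N\phi_\alpha(f_*)\,\phi'_\alpha(g_d)
\]
is self-adjoint. A shift of the contour by $-i\pi/2$ gives
\[
\gamma(d):=\langle f_*,g_d\rangle=\kappa^2\int d\te\,e^{-\te^2/25}\,e^{-md\cosh\te},\qquad\gamma(0)=e^{-\pi^2/100}>0.9 .
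\]
The function $\gamma$ is positive, continuous, decreasing to zero, and independent of $N$. We put
\[
\eta:=2.05\sqrt N+5.1,\qquad d_N:=\sup\{d\geq0:N\gamma(d)>\eta\}.
\]
Since $\eta\leq5N/6$ for $N\geq16$, we have $d_N>0$. Moreover, $d_N\to\infty$ as $N\to\infty$.

\begin{proposition}\label{prop:gap}
Let $0\leq d<d_N$.
\begin{parts}
\item $X_d$ has a simple eigenvalue $\mu\geq N\gamma(d)>\eta$, and the rest of its spectrum lies in $[-\eta,\eta]$. The normalized eigenvector $\xi$ satisfies $\langle\Om,\xi\rangle\neq0$.
\item On $\Hil\ot\Hil$, one has $\|\sum_\alpha\phi_\alpha(f_*)\ot\phi'_\alpha(g_d)\|\leq\eta$.
\end{parts}
\end{proposition}
\begin{proof}
\emph{i)} Suppressing the arguments $f_*$ and $g_d$, we have
\[
X_d=\sum_\alpha\zd_\alpha\yd_\alpha+\sum_\alpha z_\alpha y_\alpha+\sum_\alpha\zd_\alpha y_\alpha+\sum_\alpha\yd_\alpha z_\alpha+C .
\]
We apply $\|\sum A_\alpha B_\alpha\|\leq\|\sum A_\alpha A_\alpha^*\|^{1/2}\|\sum B_\alpha^*B_\alpha\|^{1/2}$ and \eqref{eq:bounds}. The first two sums have norm at most $r\sqrt N$ each, and the next two at most $r$ each. With Lemma \ref{lem:comm}, and $P_\Om$ the projection onto the vacuum,
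\[
\|X_d-N\gamma(d)P_\Om\|\leq2r\sqrt N+2r+3.04\leq\eta .
\]
Thus $X_d\geq-\eta$, and $\langle\Psi,X_d\Psi\rangle\leq\eta\|\Psi\|^2$ for $\Psi\perp\Om$. It follows that the spectral subspace for $(\eta,\infty)$ contains no non-zero vector orthogonal to $\Om$, and so has dimension at most one. It is not zero, because $\langle\Om,X_d\Om\rangle=N\gamma(d)>\eta$.

\emph{ii)} On the tensor product, the same four estimates apply and there is no commutator.
\end{proof}

\section{Local observables and scattering states}\label{sec:local}

So far the double cone algebras might be trivial. The existence theorem of \cite{AL} assumes an intertwiner property, which is verified there for diagonal S-matrices. Our $T$ is not diagonal, so we give a direct argument. As in \cite{L08,AL}, it starts from the analyticity of the vectors
\[
\Phi(A):=\Delta^{1/4}U(1/m)A\Om,\qquad A\in\M,
\]
whose $n$-particle components we denote by $\Phi_n(A)$. Let $\tau:=\sup_{|\im\te|\leq\pi/4}\|T(\te)\|$. The constants $C_0,C_1,C_2$ below depend only on $N$.

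\begin{lemma}\label{lem:analytic}
For $A\in\M$ and $n\geq1$, the vector $Y_n(A):=\exp\big(\frac\pi{4n}\sum_j|k_j|\big)\Phi_n(A)$ exists in $L^2(\Rl^n,(\Cl^N)^{\ot n})$, and $\|Y_n(A)\|\leq C_2\tau^n\|A\|$.
\end{lemma}
\begin{proof}
Let $\|A\|\leq1$. We first continue in the variable $\te_1$. For $g\in\dom e^{-\pi k}=\K_L+i\K_L$, put $g^\sharp:=\overline{e^{-\pi k}g}$. Then $\zd_\alpha(g^\sharp)+z_\alpha(g)$ lies in $\M'$, so
\[
z_\alpha(g)A\Om=A\zd_\alpha(g^\sharp)\Om-\zd_\alpha(g^\sharp)A\Om,\qquad
\|z_\alpha(g)A\Om\|\leq(1+\sqrt r)\,\|e^{-\pi k}g\|.
\]
We use this for the part of an arbitrary $g\in L^2(\Rl)$ with $k>0$, and the bound $\|z_\alpha(g)\|\leq\sqrt r\|g\|$ for the part with $k<0$. The result is
\begin{equation}\label{eq:zA}
\|z_\alpha(g)A\Om\|\leq4\,\|\min(1,e^{-\pi k})\,g\|,\qquad\min(1,e^{-\pi k})=e^{-\pi|k|/2}e^{-\pi k/2}.
\end{equation}
Let $\Psi:=U(1/m)A\Om$. Choose an orthonormal basis $(u_l)$ of $L^2(\Rl)$ adapted to the spectral subspaces of $k$ for the intervals $[j,j+1)$. We have $z_\alpha(g)\Psi=U(1/m)z_\alpha(e^{i\sinh\te}g)A\Om$. The function $e^{i\sinh\te}$ is bounded in the strip $0\leq\im\te\leq\pi/2$, and therefore
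\[
e^{-\pi k/2}\,e^{i\sinh\te}\,e^{\pi k/2}u_l=e^{-\cosh\te}u_l .
\]
Now \eqref{eq:zA} gives
\[
\sum_nn\,\|e^{\pi k_1/2}\Psi_n\|^2=\sum_{\alpha,l}\|z_\alpha(e^{\pi k/2}u_l)\Psi\|^2\leq16N\,\|e^{-\pi|k|/2}e^{-\cosh\te}\|_2^2=:C_0^2 .
\]
The Hilbert-Schmidt norm on the right is finite, since both factors are square integrable functions. We also know $\|\Delta^{1/2}\Psi\|\leq1$. The Cauchy-Schwarz inequality in the variables $k_j$ yields
\[
\|e^{\pi k_1/4}\Phi_n(A)\|^2\leq\|e^{\pi k_1/2}\Psi_n\|\,\|\Delta^{1/2}\Psi_n\|\leq C_0=:C_1^2 .
\]
Because $J\Phi(A)=\Phi(A^*)$ and $Jk_1J=-k_n$, we obtain $\|e^{-\pi k_n/4}\Phi_n(A)\|\leq C_1$ as well.

Next we pass to the other variables. The invariance of $\Phi_n=\Phi_n(A)$ under $D$ implies
\begin{align*}
\Phi_n(\bte)&=T_{j-1}(\te_j-\te_{j-1})\cdots T_1(\te_j-\te_1)\,\Phi_n(\te_j,\te_1,\dots,\widehat{\te_j},\dots,\te_n)\\
&=T_j(\te_{j+1}-\te_j)\cdots T_{n-1}(\te_n-\te_j)\,\Phi_n(\te_1,\dots,\widehat{\te_j},\dots,\te_n,\te_j).
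\end{align*}
Both matrix products are analytic in $\te_j$ and bounded by $\tau^n$ for $|\im\te_j|\leq\pi/4$. By the Paley-Wiener theorem, $\|e^{\pm\pi k_j/4}\Phi_n\|\leq C_1\tau^n$ for all $j$. Finally, convexity gives
\[
\exp\Big(\frac\pi{2n}\sum_j|k_j|\Big)\leq\frac1n\sum_j\big(e^{\pi k_j/2}+e^{-\pi k_j/2}\big),
\]
and the claim follows with $C_2=\sqrt2\,C_1$.
\end{proof}

\begin{proposition}\label{prop:split}
There is a constant $c_N$ with the following property. For every $s\geq s_*:=c_N/m$, there exists a unitary $W:\Hil\to\Hil\ot\Hil$ such that
\begin{equation}\label{eq:W}
WBAW^*=B\ot A,\qquad B\in\M',\ A\in\M(s).
\end{equation}
\end{proposition}
\begin{proof}
Write $s=2/m+2t$ with $t\geq1/m$. For $\Psi\in\dom\Delta^{1/2}$, continuation of the translation phases gives $\Delta^{1/4}U(t)\Psi=e^{-tH}\Delta^{1/4}\Psi$. For $A\in\M$ and $B\in\M'$, we therefore have
\begin{align}
\langle\Om,BU(s)A\Om\rangle&=\langle\Delta^{-1/4}U(-\tfrac s2)B^*\Om,\ \Delta^{1/4}U(\tfrac s2)A\Om\rangle
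=\langle e^{-tH}\Phi(JBJ),\ e^{-tH}\Phi(A)\rangle\nonumber\\
&=\langle\Om,B\Om\rangle\langle\Om,A\Om\rangle+\sum_{n\geq1}\langle Y_n(JBJ),\ G_n^*P_nG_n\,Y_n(A)\rangle .\label{eq:form}
\end{align}
Here $G_n:=G^{\ot n}\ot1$, with the operator $G:=e^{-tm\cosh\te}e^{-\varepsilon|k|}$ on $L^2(\Rl)$ and $\varepsilon:=\pi/(4n)$.

We estimate the trace norm of $G_n^*P_nG_n$, which equals $\|P_nG_n\|_2^2$. The integral kernel of $G$ is positive, since that of $e^{-\varepsilon|k|}$ is the Poisson kernel. The kernel of $P_nG_n$ is
\[
\frac1{n!}\sum_\pi T^\pi(\bte)\prod_jG(\te_{\pi(j)},\te_j'),
\]
and each unitary matrix $T^\pi(\bte)$ has Hilbert-Schmidt norm $N^{n/2}$. Hence
\[
\|P_nG_n\|_2^2\leq N^n\,\|\Sym_nG^{\ot n}\|_2^2=N^n\,h_n(\lambda_1,\lambda_2,\dots),
\]
where $h_n$ is the complete homogeneous symmetric function of degree $n$ and the $\lambda_i$ are the eigenvalues of $GG^*$. These satisfy $\lambda_i\leq e^{-2tm}$ and
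\[
\sum_i\lambda_i=\frac1{2\pi\varepsilon}\int d\te\,e^{-2tm\cosh\te}\leq n\,e^{-2tm}.
\]
With $x:=\frac12e^{2tm}$, we get $x^nh_n\leq\prod_i(1-x\lambda_i)^{-1}\leq\exp(2x\sum_i\lambda_i)\leq e^n$. So
\[
\|G_n^*P_nG_n\|_1\leq\big(2eNe^{-2tm}\big)^n .
\]
We choose $c_N\geq4$ so large that $2eN\tau^2e^{-2tm}<1$ for $s\geq c_N/m$.

The functional $A\mapsto\langle\chi,Y_n(A)\rangle$ is normal if $\chi$ has compactly supported Fourier transform. By Lemma \ref{lem:analytic}, it is then normal for all $\chi$. Diagonalizing each $G_n^*P_nG_n$, we see that \eqref{eq:form} is an absolutely norm convergent sum of products of normal functionals. Thus $B\ot A\mapsto\langle\Om,BA\Om\rangle$ extends to a normal functional on $\M'\vot\M(s)$. It is positive on the algebraic tensor product, and hence a state.

The rest of the argument is standard \cite{BDL}. Since $\Om$ is cyclic, the GNS representation of this state is a normal representation on $\Hil$ extending $B\ot A\mapsto BA$. It is faithful because $\M'\vot\M(s)$ is a factor. An isomorphism between type III factors on separable Hilbert spaces is spatial, which gives $W$.
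\end{proof}

The consequences of \eqref{eq:W} are drawn as in \cite{BL,L08,LS}. We include the proofs, because we have the split property only for large $s$.

\begin{proposition}\label{prop:net}
\begin{parts}
\item For $s\geq s_*$, one has $W\A(O_s)W^*=\M\vot\M(s)'$.
\item $\Om$ is cyclic for $\A(O)$ if the width of $O$ exceeds $s_*$. Thus $\A$ is a Haag-Kastler net. It is Haag dual, and each wedge algebra is generated by the double cone algebras it contains.
\item The net is asymptotically complete, with $N$ particles of mass $m$, and has the factorizing S-matrix determined by $T$.
\end{parts}
\end{proposition}
\begin{proof}
\emph{i)} Take commutants in $W(\M'\vee\M(s))W^*=\M'\vot\M(s)$.

\emph{ii)} We first note that $\bigcap_x\A(W_R+x)=\Cl1$. Indeed, for $Z$ in this intersection and $B\in\M'$, we have $\langle\Om,BU(x)Z\Om\rangle=\langle\Om,ZU(-x)B\Om\rangle$ for all $x$. By the spectrum condition this function is constant. So $Z\Om\in\Cl\Om$, and $Z$ is a scalar. The same holds for left wedges.

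Now let $s=s_*$, and let $Z$ commute with all translates of $\A(O_s)$. Since $W\M W^*=\M\vot\B(\Hil)$, we have $\M\cap\A(O_s)'=\M(s)$. By translation, the relative commutant of $\A(O_s+(0,js))$ in $\M(js)$ is $\M((j+1)s)$. Starting from $WZW^*\in\M'\vot\M(s)$, the commutation theorem for tensor products gives inductively $WZW^*\in\M'\vot\M(js)$ for all $j\geq1$. Hence $Z\in\M'$. This applies to all translates of $Z$, so $Z$ is a scalar. The translates of $\A(O_s)$ thus act irreducibly, and the Reeh-Schlieder argument shows that $\Om$ is cyclic for every double cone of larger width.

The double cone algebras in $W_R$ generate a subalgebra of $\M$ which is invariant under the modular group and has $\Om$ as a cyclic vector. By Takesaki's theorem it equals $\M$. Haag duality now follows from $\A(O_s)'=\M'\vee\M(s)$, which holds for all $s>0$.

\emph{iii)} We use Haag-Ruelle theory \cite{Ar}. Fix a double cone $O$ with cyclic vacuum. Let $A_1,\dots,A_n\in\A(O)$, and let $A_{j,t}$ be associated Haag-Ruelle creation operators, whose velocity supports are disjoint and ordered increasingly. The one-particle vectors $\psi_j=A_{j,t}\Om$ do not depend on $t$. The norms $\|A_{j,t}\|$ grow polynomially, and up to rapidly decreasing errors $A_{j,t}$ is smeared only over $t$ times a small neighbourhood of its velocity support.

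The one-particle component of $A_1\Om$ lies in the domain of the Tomita operator of any left wedge containing $O$. It is therefore created from $\Om$ by a linear combination of fields $\phi_\alpha$ belonging to the algebra of that wedge. Smearing this operator in the same way as $A_1$ produces $\zd(\psi_1):=\sum_\alpha\zd_\alpha(\psi_1^\alpha)$, for every $t$. As $t\to+\infty$, both $A_{1,t}$ and $\zd(\psi_1)$ are thus localized to the left of $A_{2,t},\dots,A_{n,t}$. Up to rapidly decreasing errors,
\[
A_{1,t}\cdots A_{n,t}\Om\approx A_{2,t}\cdots A_{n,t}\,\zd(\psi_1)\Om\approx\zd(\psi_1)\,A_{2,t}\cdots A_{n,t}\Om .
\]
By induction, the outgoing state is $\zd(\psi_1)\cdots\zd(\psi_n)\Om$. In the same way, the incoming state is $\zd(\psi_n)\cdots\zd(\psi_1)\Om$. The two orderings are related by the exchange factors $T$, which identifies the S-matrix.

On the sector $\te_1<\dots<\te_n$, the outgoing state equals $(n!)^{-1/2}\psi_1\ot\dots\ot\psi_n$. Restriction to this sector is a multiple of a unitary on $\Hil_n$. The available $\psi_j$ are dense in the one-particle space over any bounded rapidity interval. So the outgoing states are total in $\Hil_n$, and likewise the incoming ones.
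\end{proof}

\section{Structure of the local algebras}\label{sec:structure}

We can now combine the spectral gap with the existence of local observables. Recall that a factor is \emph{full} if every bounded centralizing sequence in it differs from a sequence of scalars by a sequence tending $*$-strongly to zero \cite{Co74}.

\begin{theorem}\label{thm:main}
Let $N\geq16$ and $m>0$, and let $\A$ be the Haag dual, asymptotically complete Haag-Kastler net constructed above. Let $\R$ be the algebra of a wedge, or of a double cone of width at least $s_*$.
\begin{parts}
\item The $C^*$-algebra generated by $\R$ and $\R'$ contains all compact operators.
\item $\R$ is a full factor of type {\rm III}$_1$. It is not hyperfinite.
\item Let $O$ and $\tilde O$ be double cones based on two intervals of the line $x^0=0$, each of length at least $s_*$, at a distance $d$ with $0\leq d<d_N$. Then the product map $\A(O)\ot_{\rm alg}\A(\tilde O)\to\B(\Hil)$ is not bounded for the minimal tensor norm.
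\end{parts}
\end{theorem}
\begin{proof}
\emph{i)} The algebra $C^*(\M,\M')$ contains $X_0$, and by Proposition \ref{prop:gap} also the projection onto $\xi$. It acts irreducibly since $\M$ is a factor, so it contains all compact operators. For $\R=\A(O_s)$, Proposition \ref{prop:net} \emph{i)} shows that $WC^*(\R,\R')W^*$ contains the algebraic tensor product of $C^*(\M,\M')$ and $C^*(\M(s)',\M(s))$. It therefore contains the compact operators on $\Hil\ot\Hil$. The other regions follow by covariance.

\emph{ii)} Both $\M$ and $\M\vot\M'$ are factors of type III$_1$. Let $(x_n)$ be a bounded sequence in $\R$ with $[x_n,A]\to0$ strongly for all $A\in\R$. Centralizing sequences and their adjoints have this property. The operators $A$ with $[x_n,A]\to0$ strongly form a norm closed algebra, which contains $\R$ and $\R'$. By \emph{i)}, it contains $|\Psi\rangle\langle\Om|$ for every $\Psi$. Applying the commutator to $\Om$ gives $x_n\Psi-\langle\Om,x_n\Om\rangle\Psi\to0$. So $\R$ is full.

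If $\R$ were hyperfinite, it would be semidiscrete, and $C^*(\R,\R')$ would be isomorphic to $\R\ot_{\min}\R'$ \cite{EL}. Type III factors on a separable space are simple $C^*$-algebras, and minimal tensor products of simple $C^*$-algebras are simple \cite{Ta}. But by \emph{i)}, the compact operators form a proper ideal.

\emph{iii)} We may assume that the bases are $(-s_*,0)$ and $(d,d+s_*)$. By \eqref{eq:W}, there is a type I factor $\mathcal F$ with $\M(s_*)\subset\mathcal F\subset\M$. Let $e_{ij}$ be matrix units generating $\mathcal F$. As $\M$ is of type III, it contains an isometry $v$ with $vv^*=e_{11}$. Then
\[
\iota(A):=\sum_ie_{i1}vAv^*e_{1i}
\]
defines an embedding of $\M$ into $\M\cap\mathcal F'\subset\A(O_{s_*})$, and $\iota(A)v=vA$. By reflection and translation, we obtain embeddings $\iota_1:\M'\to\A(O)$ and $\iota_2:\M(d)\to\A(\tilde O)$, with corresponding isometries $v_1\in\M'$ and $v_2\in\M(d)$. Put $B_\alpha:=\iota_1(\phi_\alpha(f_*))$ and $A_\alpha:=\iota_2(\phi'_\alpha(g_d))$. Then $\sum_\alpha B_\alpha A_\alpha v_1v_2=v_1v_2X_d$. Embeddings preserve the minimal norm, so Proposition \ref{prop:gap} gives
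\[
\Big\|\sum_\alpha B_\alpha A_\alpha\Big\|\geq\|X_d\|>\eta\geq\Big\|\sum_\alpha B_\alpha\ot A_\alpha\Big\|_{\min}.
\]
A $*$-homomorphism which is bounded for a $C^*$-norm is contractive, and the claim follows.
\end{proof}

Since $d_N\to\infty$, part \emph{iii)} applies to bounded regions which are as many Compton wavelengths apart as one likes, provided $N$ is large.

We turn to Bell's inequality. For commuting von Neumann algebras $\R_1,\R_2$ and a state $\sigma$, let
\[
\beta(\sigma;\R_1,\R_2):=\tfrac12\sup\sigma\big(A_1(B_1+B_2)+A_2(B_1-B_2)\big)\in[1,\sqrt2],
\]
where the supremum runs over self-adjoint contractions $A_i\in\R_1$ and $B_i\in\R_2$. The \emph{Bell correlation invariant} $\beta(\R_1,\R_2)$ is the infimum over all normal states. In the situations treated by Summers and Werner and recalled in the introduction, it equals $\sqrt2$ \cite[Thm.~3.1]{Su}.

\begin{theorem}\label{thm:bell}
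\begin{parts}
\item For every $\varepsilon>0$, there is a normal state $\sigma$ on $\B(\Hil)$ with
\[
|\sigma(AB)-\sigma(A)\sigma(B)|\leq\varepsilon\|A\|\|B\|,\qquad A\in\A(W_R),\ B\in\A(W_L).
\]
In particular, $\beta(\A(W_R),\A(W_L))=1$.
\item Let $O$ and $\tilde O$ be spacelike double cones, possibly tangent. Then $\beta(\A(O),\A(\tilde O))=1$, and the vacuum state $\omega$ satisfies $\beta(\omega;\A(O),\A(\tilde O))<\sqrt2$.
\end{parts}
\end{theorem}
\begin{proof}
\emph{i)} Let $F_\alpha:=\phi'_\alpha(g_0)\in\M$, so that $X_0=\sum_\alpha F_\alpha JF_\alpha J$. As $g_0$ is a Gaussian, Proposition \ref{prop:bounds} shows that $F_\alpha$ is entire analytic for the modular group. Let $V_\alpha\in\M$ be the closure of $\Delta^{-1/4}F_\alpha\Delta^{1/4}$. For $A\in\M$, the relation $V_\alpha^*\Om=J\Delta^{1/2}V_\alpha\Om$ implies
\[
\Delta^{1/4}V_\alpha AV_\alpha^*\Om=F_\alpha JF_\alpha J\,\Delta^{1/4}A\Om .
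\]
Let $\sigma_l$ be the normalization of the normal positive functional $\sum_V\langle V^*\Om,\,\cdot\,V^*\Om\rangle$, where $V$ runs through the $N^l$ products $V_{\alpha_1}\cdots V_{\alpha_l}$. For $A\in\M$ and $B\in\M'$, we obtain
\[
\sigma_l(AB)=\frac{\langle\Delta^{-1/4}B^*\Om,\ X_0^l\,\Delta^{1/4}A\Om\rangle}{\langle\Om,X_0^l\Om\rangle}.
\]
By Proposition \ref{prop:gap}, $\mu^{-l}X_0^l$ converges in norm to $|\xi\rangle\langle\xi|$, and $\langle\Om,\xi\rangle\neq0$. In particular, the denominator is positive for large $l$. We also have $\|\Delta^{1/4}A\Om\|\leq\|A\|$ and $\|\Delta^{-1/4}B^*\Om\|\leq\|B\|$. Hence
\[
\sigma_l(AB)\longrightarrow\frac{\langle\xi,\Delta^{1/4}A\Om\rangle}{\langle\xi,\Om\rangle}\cdot\frac{\langle\Delta^{-1/4}B^*\Om,\xi\rangle}{\langle\Om,\xi\rangle},
\]
uniformly on the unit balls. The two factors are the limits of $\sigma_l(A)$ and $\sigma_l(B)$. This proves the estimate, which implies $\beta(\sigma;\M,\M')\leq1+2\varepsilon$.

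\emph{ii)} The two double cones lie in complementary wedges, so the first statement follows from \emph{i)}. The second follows by an argument of \cite{SW88}. Suppose that Bell operators $Z_n\leq\sqrt2$ satisfy $\omega(Z_n)\to\sqrt2$. They lie in the algebra of a wedge containing both double cones, on which $\omega$ is faithful. So $Z_n\to\sqrt2$ $\sigma$-weakly, and every normal state would have $\beta=\sqrt2$. This contradicts the first statement.
\end{proof}

The restriction to large double cones in Theorem \ref{thm:main} is not an artefact of our estimates. It is forced by the spectral gap.

\begin{proposition}\label{prop:min}
If the width of $O$ is less than $d_N$, then $\A(O)=\Cl1$.
\end{proposition}
\begin{proof}
We may assume $\overline O\subset O_d$ for some $d<d_N$. The algebra $\A(O_d)$ commutes with $X_d$, so $\xi$ is an eigenvector for each of its elements. Let $p\in\A(O)$ be a projection. For small $x$, the eigenvalue of $U(x)pU(x)^*$ on $\xi$ is $0$ or $1$, and it depends continuously on $x$. After replacing $p$ by $1-p$ if necessary, we have $pU(-x)\xi=0$ for all small $x$. By the spectrum condition, this holds for all $x$. Averaging over $x$ gives $\langle\Om,\xi\rangle\,p\Om=0$, and so $p=0$.
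\end{proof}

If infinitely many particles are allowed, non-hyperfinite algebras occur at all scales.

\begin{corollary}
There is a Haag dual Haag-Kastler net with a mass gap in which no double cone algebra is hyperfinite.
\end{corollary}
\begin{proof}
Let $\A_j$ be the net constructed above with mass $jm$, $j\geq1$. Take the infinite tensor products of the wedge algebras and of the representations $U$ with respect to the vacua. Define $\A_\infty(O)$ by intersecting wedge algebras. This net has a unique vacuum and mass gap $m$. As $\A_\infty(O)$ contains all $\A_j(O)$, the vacuum is cyclic if the width of $O$ exceeds $c_N/m$. Haag duality follows as in Proposition \ref{prop:net}.

Evaluating all factors except the $j$th in the vacuum maps wedge algebras to wedge algebras. It therefore defines a conditional expectation of $\A_\infty(O)$ onto $\A_j(O)$. If $\A_\infty(O)$ were hyperfinite, then $\A_j(O)$ would be injective, and hence hyperfinite \cite{Co76}. This contradicts Theorem \ref{thm:main} as soon as $c_N/(jm)$ is less than the width of $O$.
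\end{proof}

\section{Conclusions}\label{sec:concl}

We have constructed massive, asymptotically complete Haag-Kastler nets whose local algebras are full factors. The universal structure of local algebras therefore depends on assumptions about short distances. It cannot be derived from locality, duality and the particle spectrum, nor from the split property at large distances. The same is true for the maximal violation of Bell's inequality across touching regions, and the theorem of Summers and Werner on wedges does not extend to all two-dimensional nets. Both effects come from the bound \eqref{eq:bounds}, by which a unitary deformation imitates free creation operators.

Three questions are not answered here. First, our nets are not weakly additive for small regions, by Proposition \ref{prop:min}. We do not know whether hyperfiniteness follows if the vacuum is cyclic for every double cone. Second, the construction of local observables is confined to two dimensions. Third, Theorem \ref{thm:main} \emph{iii)} is a statement about operator norms. It does not decide whether measurements with finitely many settings and outcomes in spacelike regions can produce correlations which no tensor product model approximates. Finally, the condition $N\geq16$ comes from our estimates. The function $T$ exists for all $N\geq3$, and it would be interesting to determine the local algebras in the remaining cases.

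\begin{thebibliography}{99}\small
\bibitem{AL} S.~Alazzawi, G.~Lechner, Inverse scattering and local observable algebras in integrable quantum field theories, Commun. Math. Phys. 354 (2017) 913--956, arXiv:1608.02359.
\bibitem{Ar} H.~Araki, \emph{Mathematical Theory of Quantum Fields}, Oxford University Press, 1999.
\bibitem{BDF} D.~Buchholz, C.~D'Antoni, K.~Fredenhagen, The universal structure of local algebras, Commun. Math. Phys. 111 (1987) 123--135.
\bibitem{BDL} D.~Buchholz, C.~D'Antoni, R.~Longo, Nuclear maps and modular structures I, J. Funct. Anal. 88 (1990) 233--250.
\bibitem{BL} D.~Buchholz, G.~Lechner, Modular nuclearity and localization, Ann. Henri Poincar\'e 5 (2004) 1065--1080.
\bibitem{Co74} A.~Connes, Almost periodic states and factors of type III$_1$, J. Funct. Anal. 16 (1974) 415--445.
\bibitem{Co76} A.~Connes, Classification of injective factors, Ann. of Math. 104 (1976) 73--115.
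\bibitem{CV} L.~C\'ordova, P.~Vieira, Adding flavour to the S-matrix bootstrap, JHEP 12 (2018) 063, arXiv:1805.11143.
\bibitem{CL} R.~Correa da Silva, G.~Lechner, Modular structure and inclusions of twisted Araki-Woods algebras, Commun. Math. Phys. 402 (2023), arXiv:2212.02298.
\bibitem{EL} E.~G.~Effros, E.~C.~Lance, Tensor products of operator algebras, Adv. Math. 25 (1977) 1--34.
\bibitem{Fr} K.~Fredenhagen, On the modular structure of local algebras of observables, Commun. Math. Phys. 97 (1985) 79--89.
\bibitem{Ha} U.~Haagerup, Connes' bicentralizer problem and uniqueness of the injective factor of type III$_1$, Acta Math. 158 (1987) 95--148.
\bibitem{Hi} F.~Hiai, $q$-deformed Araki-Woods algebras, in: \emph{Operator Algebras and Mathematical Physics}, Theta, Bucharest, 2003.
\bibitem{HST} M.~Horta\c csu, B.~Schroer, H.~J.~Thun, Two-dimensional $\sigma$-models with particle production, Nucl. Phys. B 154 (1979) 120--124.
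\bibitem{JM} M.~Jimbo, T.~Miwa, \emph{Algebraic Analysis of Solvable Lattice Models}, American Mathematical Society, 1995.
\bibitem{L08} G.~Lechner, Construction of quantum field theories with factorizing S-matrices, Commun. Math. Phys. 277 (2008) 821--860.
\bibitem{L12} G.~Lechner, Deformations of quantum field theories and integrable models, Commun. Math. Phys. 312 (2012) 265--302, arXiv:1104.1948.
\bibitem{LS} G.~Lechner, C.~Sch\"utzenhofer, Towards an operator-algebraic construction of integrable global gauge theories, Ann. Henri Poincar\'e 15 (2014) 645--678.
\bibitem{Lo} R.~Longo, Notes on algebraic invariants for non-commutative dynamical systems, Commun. Math. Phys. 69 (1979) 195--207.
\bibitem{LTU} R.~Longo, Y.~Tanimoto, Y.~Ueda, Free products in AQFT, Ann. Inst. Fourier 69 (2019) 1229--1258, arXiv:1706.06070.
\bibitem{No} A.~Nou, Non injectivity of the $q$-deformed von Neumann algebra, Math. Ann. 330 (2004) 17--38.
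\bibitem{Sn} P.~\'Sniady, Factoriality of Bo\.zejko-Speicher von Neumann algebras, Commun. Math. Phys. 246 (2004) 561--567.
\bibitem{Su} S.~J.~Summers, Bell's inequalities and algebraic structure, arXiv:funct-an/9701003.
\bibitem{SW87} S.~J.~Summers, R.~Werner, Maximal violation of Bell's inequalities is generic in quantum field theory, Commun. Math. Phys. 110 (1987) 247--259.
\bibitem{SW88} S.~J.~Summers, R.~Werner, Maximal violation of Bell's inequalities for algebras of observables in tangent spacetime regions, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 49 (1988) 215--243.
\bibitem{Ta} M.~Takesaki, \emph{Theory of Operator Algebras I}, Springer, 1979.
\bibitem{Ya} Z.~Yang, A conjugate system for twisted Araki-Woods von Neumann algebras of finite dimensional spaces, arXiv:2304.13856.
\bibitem{Yn} J.~Yngvason, The role of type III factors in quantum field theory, Rep. Math. Phys. 55 (2005) 135--147, arXiv:math-ph/0411058.
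\end{thebibliography}

\end{document}
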